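\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\BB}{\mathbb{B}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\title{The spectrum of the asymmetric annihilation process from leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ayyer and Strehl found the eigenvalues of a multiparameter version of the
asymmetric annihilation process by conjugating its matrix with a rearranged
Hadamard matrix. We give a short proof of their theorem that needs no such
calculation. When a state is recorded by the parities of its initial segments,
every transition is a substitution of variables, and the eigenvalues are the
leading coefficients that result from substituting into monomials. The same
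substitutions show that the maximal degeneracy conjectured by Ayyer and Mallick
fails for five or more sites.

\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte, sans transformation de Hadamard, du
th\'eor\`eme d'Ayyer et Strehl sur le spectre du processus d'annihilation
asym\'etrique. Si l'on code un \'etat par les parit\'es de ses pr\'efixes, chaque
transition devient une substitution, et les valeurs propres se lisent comme des
coefficients dominants. Nous montrons aussi que la conjecture de
d\'eg\'en\'erescence maximale est fausse \`a partir de cinq sites.
\end{abstract}

\section{Introduction}\label{sec:intro}

Exclusion processes with open boundaries have been a source of algebraic and
combinatorial questions since the solution of the totally asymmetric case by
Derrida, Evans, Hakim and Pasquier \cite{dehp}. Ayyer and Mallick \cite{am}
studied a variant in which two particles annihilate when one jumps onto the
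other. They conjectured a factorization of the characteristic polynomial of its
Markov matrix into explicit linear factors. They also conjectured that every
eigenspace is one-dimensional.

Ayyer and Strehl \cite{as} deduced the first conjecture from a determinant
evaluation with $2^L+L$ free parameters, where $L$ is the number of sites. Their
matrix is a difference $A_L-B_L$. They diagonalize $A_L$ by the Hadamard
transform and reorder the new basis by a linear map over the binary field. They
then compute the conjugate of $B_L$, which turns out to be its transpose with the
parameters reversed. Strehl \cite{s} later obtained the eigenvalues within a
general framework of skewed tensor products and their Hadamard conjugates.

We prove the theorem of Ayyer and Strehl, with all its parameters, without
diagonalizing $A_L$ or computing a conjugate of $B_L$. We only check that each
transition sends a monomial in suitable variables to a multiple of itself plus
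lower terms.

The ingredients have a history. Our variables are the $0/1$ form of the
\emph{disorder variables} that Ayyer and Mallick \cite[Sec.~IV]{am} used for
stationary one- and two-point functions. They are the spins of the one-sided
Glauber dynamics \cite{g} from which the model was derived. The way a jump acts
on their products is the classical duality between the voter model and coalescing
random walks \cite{hl}. Writing a Markov matrix as a combination of maps that are
simultaneously triangular is familiar from random walks on monoids
\cite{b,asst}. Our contribution is the observation that these elementary facts
already give the whole spectrum. No result from these papers is assumed.

In Sec.~\ref{sec:mod} we define the process and its generalization.
Sec.~\ref{sec:spec} contains the theorem, its proof, and the specialization to
the original process. In Sec.~\ref{sec:con} we compare the proof with that of
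\cite{as} and disprove the conjecture on eigenspaces.

\section{The model}\label{sec:mod}

Fix $L\ge1$ and let $\BB=\{0,1\}$. A state is a word
$\bs b=b_1\ldots b_L\in\BB^L$, where $b_j=1$ means that site $j$ holds a particle.
We write $\oplus$ for addition mod $2$, taken componentwise on words.

For $1\le j\le L$ the \emph{jump} $\tau_j:\BB^L\to\BB^L$ empties site $j$. It does
nothing if $b_j=0$. If $b_j=1$, it acts by
\[
\begin{array}{lll}
b_jb_{j+1}: & 10\to01,\quad 11\to00 & \text{for } j<L,\\
b_L: & 1\to0 & \text{for } j=L.
\end{array}
\]
In the process of \cite{am}, the jumps $\tau_1,\ldots,\tau_{L-1}$ have rate $1$,
the jump $\tau_L$ has rate $\beta$, and the first bit is complemented at rate
$\alpha$. The generalization in \cite{as} gives each jump its own rate and allows
any set of bits to be complemented.

\begin{defn}
For variables $\bs\alpha=(\alpha_{\bs c})_{\bs c\in\BB^L}$ and
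$\bs\beta=(\beta_1,\ldots,\beta_L)$, let
$M_L(\bs\alpha,\bs\beta)=A_L(\bs\alpha)-B_L(\bs\beta)$, where the matrices on the
right act on the standard basis vectors $\ket{\bs b}$, $\bs b\in\BB^L$, by
\[
A_L(\bs\alpha)\ket{\bs b}=\sum_{\bs c\in\BB^L}\alpha_{\bs c}\ket{\bs b\oplus\bs c},
\qquad
B_L(\bs\beta)\ket{\bs b}=\sum_{j=1}^L\beta_j\bigl(\ket{\bs b}-\ket{\tau_j\bs b}\bigr).
\]
\end{defn}

The Markov matrix $M_L$ of the original process is the special case
\begin{equation}\label{eq:special}
\alpha_{00\ldots0}=-\alpha,\quad \alpha_{10\ldots0}=\alpha,\quad
\beta_1=\cdots=\beta_{L-1}=1,\quad \beta_L=\beta,
\end{equation}
with all other $\alpha_{\bs c}$ equal to zero.

Our scalars are the rational functions in the parameters. A row vector is a
function $f$ on $\BB^L$, and $M=M_L(\bs\alpha,\bs\beta)$ acts on it by
\begin{equation}\label{eq:action}
(fM)(\bs b)=\sum_{\bs c\in\BB^L}\alpha_{\bs c}\,f(\bs b\oplus\bs c)
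-\sum_{j=1}^L\beta_j\bigl(f(\bs b)-f(\tau_j\bs b)\bigr).
\end{equation}

\section{Spectrum of the Markov matrices}\label{sec:spec}

We state the main result in the notation of \cite{as}. For $\bs b\in\BB^L$ let
$\bs b^\Delta\in\BB^L$ have $j$-th component $b_1\oplus\cdots\oplus b_{L+1-j}$, and
put
\[
\lambda_{\bs b}=\sum_{\bs c\in\BB^L}(-1)^{\bs b\cdot\bs c}\alpha_{\bs c},
\qquad
\bs\beta^{\mathtt{rev}}=(\beta_L,\ldots,\beta_1).
\]

\begin{thm}[{Ayyer and Strehl \cite[Theorem 8]{as}}]\label{thm:main}
We have
\[
\det M_L(\bs\alpha,\bs\beta)=
\prod_{\bs b\in\BB^L}\bigl(\lambda_{\bs b^\Delta}-\bs\beta^{\mathtt{rev}}\cdot\bs b\bigr),
\]
and the $2^L$ factors are the eigenvalues of $M_L(\bs\alpha,\bs\beta)$.
\end{thm}

For the proof we use the \emph{parity variables}
\[
u_i(\bs b)=b_1\oplus\cdots\oplus b_i\quad(1\le i\le L),\qquad u_0=0.
\]
We regard them as scalar functions with values $0$ and $1$, so that $u_i^2=u_i$.

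\begin{lem}\label{lem:subst}
The transitions act as the following substitutions.
\begin{enumerate}
\item The map $\bs b\mapsto\bs b\oplus\bs c$ replaces $u_i$ by $1-u_i$ if
$u_i(\bs c)=1$, and fixes $u_i$ otherwise.
\item The map $\tau_j$ replaces $u_j$ by $u_{j-1}$, and fixes every other $u_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item says that $u_i(\bs b\oplus\bs c)=u_i(\bs b)\oplus u_i(\bs c)$. If
$i\ne j$, then $\tau_j$ changes none or two of the first $i$ bits, so it fixes
$u_i$. Since site $j$ is empty after the jump,
$u_j(\tau_j\bs b)=u_{j-1}(\tau_j\bs b)=u_{j-1}(\bs b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The values of $u_1,\ldots,u_L$ determine the state, so the indicator function of
any state is a product of factors $u_i$ or $1-u_i$. Hence the $2^L$ monomials
$u_S=\prod_{i\in S}u_i$, $S\subseteq\{1,\ldots,L\}$, span the row vectors and
form a basis. Give $u_S$ the weight $\sum_{i\in S}i$, and write $\equiv$ for
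equality modulo monomials of smaller weight than $u_S$. By
Lemma~\ref{lem:subst}, as functions of $\bs b$,
\[
u_S(\bs b\oplus\bs c)\equiv(-1)^{\sum_{i\in S}u_i(\bs c)}\,u_S(\bs b),
\qquad
u_S(\tau_j\bs b)\equiv
\begin{cases}
u_S(\bs b)&\text{if } j\notin S,\\
0&\text{if } j\in S.
\end{cases}
\]
Indeed, the other terms in the expansion of $u_S(\bs b\oplus\bs c)$ belong to
proper subsets of $S$, and replacing a factor $u_j$ by $u_{j-1}$ lowers the weight
or gives zero. Now \eqref{eq:action} reads
\begin{equation}\label{eq:mu}
u_SM\equiv\mu_S\,u_S,\qquad
\mu_S=\sum_{\bs c\in\BB^L}(-1)^{\sum_{i\in S}u_i(\bs c)}\alpha_{\bs c}
-\sum_{j\in S}\beta_j .
\end{equation}
So $M$ is triangular on the monomials listed by increasing weight, with ties in
any order, and its eigenvalues are the $\mu_S$.

To match the notation, pair $\bs b$ with $S=\{i: b_{L+1-i}=1\}$. Then
$\bs\beta^{\mathtt{rev}}\cdot\bs b=\sum_{j\in S}\beta_j$. The $j$-th component of
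$\bs b^\Delta$ is the parity of $\#\{i\in S:i\ge j\}$, so $\bs b^\Delta\cdot\bs c$
has the parity of $\sum_{i\in S}(c_1+\cdots+c_i)$. Thus
$\mu_S=\lambda_{\bs b^\Delta}-\bs\beta^{\mathtt{rev}}\cdot\bs b$.
\end{proof}

As an illustration take $L=2$. The rows of the following matrix express the images
of $1,u_1,u_2,u_1u_2$ in that same basis:
\[
\begin{bmatrix}
\mu_\emptyset&0&0&0\\
\alpha_{10}+\alpha_{11}&\mu_{\{1\}}&0&0\\
\alpha_{01}+\alpha_{10}&\beta_2&\mu_{\{2\}}&0\\
\alpha_{10}&\alpha_{01}-\alpha_{10}+\beta_2&\alpha_{11}-\alpha_{10}&\mu_{\{1,2\}}
\end{bmatrix}.
\]
The proof does not need the entries below the diagonal. Those on the diagonal are
\begin{align*}
\mu_\emptyset&=\alpha_{00}+\alpha_{01}+\alpha_{10}+\alpha_{11},\\
\mu_{\{1\}}&=\alpha_{00}+\alpha_{01}-\alpha_{10}-\alpha_{11}-\beta_1,\\
\mu_{\{2\}}&=\alpha_{00}-\alpha_{01}-\alpha_{10}+\alpha_{11}-\beta_2,\\
\mu_{\{1,2\}}&=\alpha_{00}-\alpha_{01}+\alpha_{10}-\alpha_{11}-\beta_1-\beta_2.
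\end{align*}

As in \cite{as}, the formula conjectured by Ayyer and Mallick follows by
specialization.

\begin{cor}\label{cor:am}
Let $E_L(x)$ and $O_L(x)$ be the products of $(x+m)^{\binom{L-1}{m}}$ over the even
and the odd $m\in\{0,\ldots,L-1\}$, respectively. The characteristic polynomial of
$M_L$ is
\[
P_L(x)=E_L(x)\,O_L(x+2\alpha)\,E_L(x+2\alpha+\beta)\,O_L(x+\beta),
\]
and
\[
\frac{P_{L+1}(x)}{P_L(x)}
=O_L(x+1)\,E_L(x+2\alpha+1)\,O_L(x+2\alpha+\beta+1)\,E_L(x+\beta+1).
\]
\end{cor}

\begin{proof}
Let $m=|S\setminus\{L\}|$. Since $u_i(10\ldots0)=1$ for all $i\ge1$, substituting
\eqref{eq:special} in \eqref{eq:mu} gives these values of $-\mu_S$:
\[
\begin{array}{c|cc}
 & m\text{ even} & m\text{ odd}\\\hline
L\notin S & m & m+2\alpha\\
L\in S & m+2\alpha+\beta & m+\beta
\end{array}
\]
For a given $m$, each row accounts for $\binom{L-1}{m}$ sets $S$. This proves the
first formula. Pascal's rule gives $E_{L+1}(x)=E_L(x)O_L(x+1)$ and
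$O_{L+1}(x)=O_L(x)E_L(x+1)$, and hence the second.
\end{proof}

\section{Concluding remarks}\label{sec:con}

Up to normalization, the Hadamard basis of \cite{as} consists of the products
$\prod_{i\in S}(1-2u_i)$, so it is related to our monomials by a triangular change
of basis. The saving comes from letting the transitions act on functions. There
they respect products, so it suffices to know what they do to the $L$ variables,
and this is Lemma~\ref{lem:subst}. It takes the place of the orthogonality of the
Hadamard matrix, the relations between $\Delta$ and the bit complementations, and
the signed sums over all states in \cite[Lemmas 6 and 9, Proposition 7]{as}. The
longer calculation does yield a symmetry between $B_L$ and its transpose, but the
spectrum does not depend on knowing it.

Finally we turn to the second conjecture of Ayyer and Mallick \cite[Sec.~V]{am},
which was left open in \cite[Conjecture 1]{as}. For generic $\alpha$ and $\beta$,
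Corollary~\ref{cor:am} gives $2L$ distinct eigenvalues. The conjecture asserts that
each has only one eigenvector up to scaling, so that there are $2L$ in all.

\begin{prop}
Let $L\ge5$. For all $\alpha$ and $\beta$, the eigenspace of $M_L$ for the
eigenvalue $-2$ has dimension at least two. Hence, for generic $\alpha$ and
$\beta$, the matrix $M_L$ has at least $2L+1$ linearly independent eigenvectors.
\end{prop}

\begin{proof}
Put $N=M_L+2I$ and let $U$ be the span of $1,u_1,u_2,u_3,u_4$. By
\eqref{eq:action} and Lemma~\ref{lem:subst} we have $UN\subseteq U$. Since
$L\ge5$, the jumps $\tau_1,\ldots,\tau_4$ have rate $1$, so for $1\le i<j\le4$
\[
(u_iu_j)N=\alpha(1-u_i-u_j)+u_{i-1}u_j+u_iu_{j-1}.
\]
In particular
\begin{align*}
(u_1u_2)N&=\alpha(1-u_1-u_2)+u_1,\\
(u_1u_4-u_2u_3)N&=\alpha(u_2+u_3-u_1-u_4)-u_2.
\end{align*}
Thus $N$ maps the seven-dimensional space spanned by $U$, $u_1u_2$ and
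$u_1u_4-u_2u_3$ into the five-dimensional space $U$. Its left kernel, and therefore
also its right kernel, has dimension at least two.
\end{proof}

\end{document}
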